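\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\E}{\mathbb{E}}

\title{A short proof of Ornstein--Zernike decay for Wilson lines in the free phase of the $\mathbb{Z}_2$ lattice Higgs model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Forsstr\"om showed that Wilson line expectations in the $\mathbb{Z}_2$ lattice Higgs model have Ornstein--Zernike decay when $\kappa$ is small and $\beta$ grows fast enough with the length of the line. We give a short proof of this theorem, including the value of the prefactor. The joint cluster expansion of paths and vortices is replaced by an elementary swap of two loop configurations, which compares the model directly with an Ising model.
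\end{abstract}

\section{Introduction}

The Ising lattice Higgs model is the simplest lattice gauge theory \cite{wegner,wilson} with a matter field. To define it, fix $m\geq 3$, and let $E_N$ and $P_N$ be the sets of unoriented edges and plaquettes of the box $B_N=[-N,N]^m\cap\mathbb{Z}^m$. For $\sigma\in\{\pm1\}^{E_N}$ and $A\subseteq E_N$, put $W_A\coloneqq\prod_{e\in A}\sigma_e$. In unitary gauge, the model with parameters $\beta,\kappa\geq0$ is the probability measure
\[
 \mu_{N,\beta,\kappa}(\sigma)\propto
 \exp\Bigl(2\beta\sum_{p\in P_N}W_{\partial p}+2\kappa\sum_{e\in E_N}\sigma_e\Bigr).
\]
The factors $2$ match the convention of \cite{F}, where each cell is counted with both orientations. We write $\E_{N,\beta,\kappa}$ for the expectation and $\langle\cdot\rangle_{\beta,\kappa}$ for its limit as $N\to\infty$.

Let $x_j=(j,0,\dots,0)$, and let $\gamma_n$ be the straight path from $x_0$ to $x_n$. Bricmont and Fr\"ohlich \cite{BF} argued that the free phase can be recognized by a power-law correction to the exponential decay of the \emph{Wilson line expectation} $\langle W_{\gamma_n}\rangle_{\beta,\kappa}$. At $\beta=\infty$ this is a statement about the Ising model. Let $G_s(k)$ be the correlation of the spins at $x_0$ and $x_k$ in the Ising model on $\mathbb{Z}^m$ with free boundary conditions and edge weights $1+s\phi_x\phi_y$, and set
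\[
 t\coloneqq\tanh 2\kappa,\qquad
 \varrho_\kappa\coloneqq\frac{t\,(G_t(1)-t)}{1-t^2},\qquad
 \xi_\beta\coloneqq e^{-8(m-1)\beta}.
\]
By \cite[Theorem A]{CIV}, for each $\kappa>0$ below the critical value there are $C_\kappa,c_\kappa>0$ such that
\begin{equation}\label{eq:OZ}
 G_t(n)\sim C_\kappa\, n^{-(m-1)/2}e^{-c_\kappa n}.
\end{equation}
Forsstr\"om \cite[Theorem 1.1]{F} extended this to the dilute gas regime, in which $n\xi_\beta$ stays bounded. Our purpose is to give a simpler proof of that result.

\begin{theorem}\label{thm:main}
Let $\kappa>0$ be small enough, depending only on $m$, and suppose that $\sup_n n\xi_{\beta_n}<\infty$. With $a_n\coloneqq2\xi_{\beta_n}$, define
\begin{equation}\label{eq:C}
 C_{\beta_n,\kappa}\coloneqq C_\kappa\,e^{-(1-2\varrho_\kappa)a_nn}\,
 \frac{G_{te^{-a_n}}(n)}{G_t(n)}.
\end{equation}
Then $C_{\beta_n,\kappa}$ is bounded away from $0$ and $\infty$, and
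\begin{equation}\label{eq:main}
 \langle W_{\gamma_n}\rangle_{\beta_n,\kappa}\sim
 \frac{C_{\beta_n,\kappa}\,e^{-c_\kappa n}}{n^{(m-1)/2}}
 \qquad\text{as }n\to\infty.
\end{equation}
\end{theorem}

\begin{remark}
In \cite{F} the prefactor is given by a sum over paths and clusters. We check in Section~\ref{sec:prefactor} that this sum is asymptotic to $C_{\beta_n,\kappa}/C_\kappa$. Thus Theorem~\ref{thm:main} is the theorem of \cite{F} with two misprints corrected. First, the factor $C_\kappa$ is dropped in the last step there. Second, the power $\sqrt{n^{m-1}}$ of \cite{CIV} appears there as $n^{\sqrt{m-1}}$, both in \eqref{eq:OZ} and in \eqref{eq:main}. The condition $m\geq3$ is implicit in \cite{F}: it is needed for the description of minimal vortices, and it is a standing assumption in \cite{Fmf}, on which \cite{F} builds.
\end{remark}

The proof has three steps. Expanding in $\kappa$ gives the loop representation of the Ising model with an extra weight $e^{-f_\beta(\eta)}$, the pure gauge expectation of the loop configuration $\eta$. We first show that $f_\beta(\eta)-2\xi_\beta|\eta|$ has Lipschitz constant $o(\xi_\beta)$ as a function of $\eta$. The size of this error may still be proportional to the volume, and this is the main obstacle. In the second step we remove it by a swap, which shows that an error with Lipschitz constant $\varepsilon$ changes the Wilson line expectation only by a factor $e^{O(\varepsilon n)}$. We may therefore replace $f_\beta(\eta)$ by $2\xi_\beta|\eta|$. What remains is an Ising model whose couplings are within $O(1/n)$ of the original ones, and in the third step we evaluate it with classical correlation inequalities.

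\subsection{Related papers}

The proof in \cite{F} is the only earlier one that we know of. It starts from the cluster expansion of \cite{Fmf}, in which paths and vortices interact through their linking numbers. It then needs a factorization of Ursell functions and separate estimates for three error terms along a random path. We use none of these, and no result of \cite{F} or \cite{Fmf}. We do keep two ideas from \cite{F}: to expand in $\kappa$ first, and to control the interaction with $\gamma_n$ by products of Ising two-point functions (compare \cite[Lemma 3.3]{F} with \eqref{eq:contact} below). Our external inputs are \eqref{eq:OZ}, which \cite{F} also relies on, the Griffiths and Lebowitz inequalities, and the discrete Poincar\'e lemma.

The dominance of minimal vortices in the dilute regime was established for Wilson loops by Chatterjee \cite{C}; see \cite{FV} for a treatment by cluster expansion. Lemma~\ref{lem:gauge} is a Lipschitz form of this fact. We obtain it from Dobrushin's induction for polymer models \cite{D,BFP}. Exchanging parts of two independent configurations is also a known device \cite{vdB,S}, which Adhikari and Cao \cite{AC} used to bound covariances in lattice gauge theories. Here it serves to compare two different models, with an error that is relative to an exponentially small expectation. Ising and Potts models with modified couplings along a line are studied in much greater depth in \cite{OV}.

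\subsection{Structure of paper}

Section~\ref{sec:background} collects notation and classical facts. Section~\ref{sec:bounds} contains the first step, which concerns only the pure gauge theory. Section~\ref{sec:proof} contains the other two steps, the proof of Theorem~\ref{thm:main}, and the comparison with the prefactor of \cite{F}.

\section{Background}\label{sec:background}

\subsection{Notation}

We abbreviate $\gamma=\gamma_n$ and always take $N\geq\max(n,m)$. Constants denoted by $C$ or hidden in $O(\cdot)$ and $\asymp$ may depend on $m$, and in Section~\ref{sec:proof} also on $\kappa$ and $\sup_n n\xi_{\beta_n}$. They never depend on $n$ or $N$. Distances are measured in the supremum norm.

\subsubsection{Even sets}

We write $A+A'$ for the symmetric difference of two sets. A set of edges is \emph{even} if every vertex lies in an even number of its edges. Let $\cE$ be the family of even subsets of $E_N$. Then $\cE+\gamma$ consists of the sets whose vertices of odd degree are $x_0$ and $x_n$. For $f\colon\cE\to\mathbb{R}$ and $a\in\mathbb{R}$, put
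\[
 \|f\|\coloneqq\max_{\eta\neq\eta'}\frac{|f(\eta)-f(\eta')|}{|\eta+\eta'|},
 \qquad \ell_a(\eta)\coloneqq a|\eta|,
\]
so that $\|\ell_a\|=|a|$.

\subsubsection{Vortices}

For a set $A$ of edges, let $dA$ be the set of plaquettes containing an odd number of edges of $A$. For a set $Q$ of plaquettes, let $\partial Q=\sum_{p\in Q}\partial p$. Then $|dA\cap Q|\equiv|A\cap\partial Q|\pmod 2$. A set of plaquettes of a cube is \emph{closed} if it contains an even number of faces of each $3$-cell of that cube. We use the following forms of the Poincar\'e lemma \cite[Lemmas 2.2 and 2.7]{C}.
\begin{itemize}
\item[(P1)] In a cube, the closed sets are exactly the sets $dA$, and each arises from the same number of sets $A$.
\item[(P2)] If the closed set has no plaquette in the boundary of the cube, then $A$ can be chosen with no edge in the boundary. (This uses $m\geq3$.)
\item[(P3)] Every $\eta\in\cE$ equals $\partial Q$ for some $Q\subseteq P_N$.
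\end{itemize}

The gauge field will live on the larger box $B_{3N}$. Two plaquettes are \emph{adjacent} if they are faces of a common $3$-cell of this box. A set is then closed if and only if all its connected components are. A \emph{vortex} is a nonempty connected closed subset of $P_{3N}$. For a closed set $v=dA$ and $\eta=\partial Q\in\cE$, let
\[
 \chi_v(\eta)\coloneqq(-1)^{|A\cap\eta|}=(-1)^{|v\cap Q|}.
\]
This sign depends only on $v$ and $\eta$, and is multiplicative in each of them. We say that $v$ \emph{links} $\eta$ if $\chi_v(\eta)=-1$. For $e\in E_N$, the \emph{minimal vortex} $v_e\coloneqq d\{e\}$ has $2(m-1)$ plaquettes, and it links $\eta$ exactly when $e\in\eta$.

\subsection{The Ising model and correlation inequalities}

Given $s_e\in(0,1)$ for $e\in E_N$, the Ising model gives $\phi\in\{\pm1\}^{B_N}$ the weight $\prod_e(1+s_e\phi_e)$, where $\phi_e\coloneqq\phi_x\phi_y$ for $e=\{x,y\}$. Write $\phi_j\coloneqq\phi_{x_j}$. Averaging this weight over $\phi$, without and with the factor $\phi_0\phi_n$, gives
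\[
 Z\coloneqq\sum_{\eta\in\cE}\prod_{e\in\eta}s_e
 \qquad\text{and}\qquad
 Z^\gamma\coloneqq\sum_{\theta\in\cE+\gamma}\prod_{e\in\theta}s_e .
\]
Hence $\langle\phi_0\phi_n\rangle=Z^\gamma/Z$. Since $\phi_e/(1+s_e\phi_e)=(\phi_e-s_e)/(1-s_e^2)$, we also have
\begin{equation}\label{eq:derivatives}
 \frac{\partial\log Z}{\partial\log s_e}=\frac{s_e(\langle\phi_e\rangle-s_e)}{1-s_e^2},
 \qquad
 \frac{\partial\log Z^\gamma}{\partial\log s_e}
 =\frac{s_e}{1-s_e^2}\Bigl(\frac{\langle\phi_0\phi_n\phi_e\rangle}{\langle\phi_0\phi_n\rangle}-s_e\Bigr).
\end{equation}

Griffiths' inequalities \cite{G} apply to any finite system of $\pm1$ spins with weight $\exp(\sum_AJ_A\prod_{i\in A}\sigma_i)$, where all $J_A\geq0$. They state that products of spins have nonnegative expectations and covariances. In particular, these expectations increase with each $J_A$, and so their infinite volume limits exist in all the models below. For the Ising model we also have Lebowitz' inequality \cite{L}, which is the upper bound in
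\begin{equation}\label{eq:lebowitz}
 0\leq\langle\phi_x\phi_y\phi_{x'}\phi_{y'}\rangle-\langle\phi_x\phi_y\rangle\langle\phi_{x'}\phi_{y'}\rangle
 \leq\langle\phi_x\phi_{x'}\rangle\langle\phi_y\phi_{y'}\rangle+\langle\phi_x\phi_{y'}\rangle\langle\phi_y\phi_{x'}\rangle .
\end{equation}

\subsection{The high temperature expansion}

For $f\colon\cE\to\mathbb{R}$, define
\[
 R_N(f)\coloneqq\frac{\sum_{\eta\in\cE}t^{|\eta+\gamma|}e^{-f(\eta)}}{\sum_{\eta\in\cE}t^{|\eta|}e^{-f(\eta)}} .
\]
For $\beta>0$, let $f_\beta(\eta)\coloneqq-\log\E_{3N,\beta,0}[W_\eta]$, which is finite by (P3) and Griffiths' inequalities.

Consider the Higgs model on $B_{3N}$ in which the term $2\kappa\sigma_e$ is kept only for $e\in E_N$. Its density with respect to $\mu_{3N,\beta,0}$ is proportional to $\prod_{e\in E_N}(1+t\sigma_e)=\sum_{A\subseteq E_N}t^{|A|}W_A$. Flipping all edges at one vertex preserves $\mu_{3N,\beta,0}$, so $\E_{3N,\beta,0}[W_A]=0$ unless $A$ is even. The expectation of $W_\gamma$ in this model is therefore $R_N(f_\beta)$. By Griffiths' inequalities it lies between $\E_{N,\beta,\kappa}[W_\gamma]$ and $\E_{3N,\beta,\kappa}[W_\gamma]$, and so
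\begin{equation}\label{eq:HT}
 \langle W_\gamma\rangle_{\beta,\kappa}=\lim_{N\to\infty}R_N(f_\beta).
\end{equation}

For $f=\ell_a$ we get an Ising quantity instead. Substituting $\theta=\eta+\gamma$, so that $|\eta|=|\theta|+n-2|\theta\cap\gamma|$, gives
\begin{equation}\label{eq:linear}
 R_N(\ell_a)=\frac{\sum_{\theta\in\cE+\gamma}s^{|\theta|}\,e^{a(2|\theta\cap\gamma|-n)}}{\sum_{\eta\in\cE}s^{|\eta|}},
 \qquad s\coloneqq te^{-a}.
\end{equation}

\subsection{Polymer partition functions}

Consider a finite graph with degrees at most $\Delta$. A given vertex lies in at most $\Delta^{2k}$ connected sets of $k$ vertices, as one sees by walking around a spanning tree. For a set $v$ of vertices, let $\bar v$ consist of $v$ and its neighbors. Given complex weights $\lambda(v)$ on the nonempty connected sets, and a set $U$ of vertices, put
\[
 \cZ_\lambda(U)\coloneqq\sum_{V\subseteq U}\ \prod_{v\text{ component of }V}\lambda(v).
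\]
The following bound is standard \cite{D,BFP}, and its proof is short enough to include.

\begin{lemma}\label{lem:polymer}
Let $b=2^{\Delta+1}\Delta^2$, and suppose that $|\lambda(v)|\leq z^{|v|}$ for all $v$, where $z\leq1/(4b)$. Then $\cZ_\lambda(U)\neq0$ for all $U$, and
\[
 \Bigl|\log\frac{\cZ_\lambda(U\setminus U')}{\cZ_\lambda(U)}\Bigr|\leq4bz|U'|
 \qquad\text{for all }U,U',
\]
for a branch of the logarithm which is analytic in $\lambda$ and real for real $\lambda$.
\end{lemma}

\begin{proof}
We show by induction on $|U|$ that $|\cZ_\lambda(U)/\cZ_\lambda(U\setminus\{x\})-1|\leq2bz\leq1/2$ for $x\in U$, starting from $\cZ_\lambda(\emptyset)=1$. Splitting according to the component of $x$ gives
\[
 \cZ_\lambda(U)=\cZ_\lambda(U\setminus\{x\})+\sum_{v\colon x\in v\subseteq U}\lambda(v)\cZ_\lambda(U\setminus\bar v).
\]
By the induction hypothesis, $|\cZ_\lambda(U\setminus\bar v)|\leq2^{(\Delta+1)|v|}|\cZ_\lambda(U\setminus\{x\})|$. The ratio thus differs from $1$ by at most $\sum_{k\geq1}(bz)^k\leq2bz$. To conclude, remove the vertices of $U'$ one at a time and add the principal logarithms of the ratios.
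\end{proof}

\section{Useful bounds for the pure gauge theory}\label{sec:bounds}

The aim of this section is to show that $f_\beta$ is close to $\ell_{2\xi_\beta}$. We begin by counting the vortices that link a given even set.

\begin{lemma}\label{lem:count}
Let $\eta\in\cE$. At most $C^k|\eta|$ vortices with $k$ plaquettes link $\eta$. Those with $k\leq2(m-1)$ are exactly the $v_e$ with $e\in\eta$.
\end{lemma}

\begin{proof}
Let $v$ link $\eta$ and have $k$ plaquettes. Its diameter is at most $k$, and it meets $P_N$ by (P3). If $v$ touches the boundary of $B_{3N}$, then $k\geq2N>2(m-1)$, and $v$ lies within distance $2k$ of any edge of $\eta$. Otherwise $v$ is closed in $\mathbb{Z}^m$. We then apply (P2) in a cube of side $k+2$ with $v$ in its interior, and find a set $A$ of edges of that cube such that $v=dA$ in $\mathbb{Z}^m$. Since $v$ links $\eta$, the set $A$ meets $\eta$. In both cases $v$ lies within distance $3k$ of an edge of $\eta$. This leaves at most $Ck^m|\eta|$ choices for a first plaquette and $C^k$ choices for the rest, which proves the first claim.

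Now let $k\leq2(m-1)$, so that $v=dA$ in $\mathbb{Z}^m$ with $A$ finite. Take $p\in v$, and let $H$ be the two-dimensional plane containing $p$. Each edge in $H$ lies in two plaquettes in $H$, so $v$ has an even number of plaquettes in $H$. Let $p'\neq p$ be one of them. Each of the $2(m-2)$ three-cells containing $p$ has a second face in $v$. These faces are distinct and not contained in $H$, so together with $p$ and $p'$ they exhaust $v$. The same holds with $p$ and $p'$ exchanged. Hence every $q\in v\setminus\{p,p'\}$ is adjacent to both $p$ and $p'$. The orthogonal projection of $q$ onto $H$ is $p$ or an edge of $p$, and is also $p'$ or an edge of $p'$. It follows that $p$ and $p'$ share an edge $e$, and that $q$ contains $e$. Thus $v=v_e$, and $e\in\eta$ because $v$ links $\eta$.
\end{proof}

\begin{lemma}\label{lem:gauge}
If $\beta$ is large enough, depending only on $m$, then
\[
 \|f_\beta-\ell_{2\xi_\beta}\|\leq Ce^{-4\beta}\xi_\beta .
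\]
\end{lemma}

\begin{proof}
Let $z=e^{-4\beta}$, so that $\xi_\beta=z^{2(m-1)}$. Under $\mu_{3N,\beta,0}$, the configuration whose set of negative edges is $A$ has weight proportional to $z^{|dA|}$, and $W_\eta=\chi_{dA}(\eta)$. On the graph of plaquettes, set $\lambda_\eta(v)=\chi_v(\eta)z^{|v|}$ if $v$ is a vortex and $\lambda_\eta(v)=0$ otherwise. By (P1),
\[
 e^{-f_\beta(\eta)}=\cZ_{\lambda_\eta}(P_{3N})/\cZ_{\lambda_\emptyset}(P_{3N}).
\]
For every $\lambda$ on the segment between $\lambda_\eta$ and $\lambda_{\eta'}$, Lemma~\ref{lem:polymer} shows that $\cZ_\lambda(P_{3N})>0$ and
\[
 \frac{\partial\log\cZ_\lambda(P_{3N})}{\partial\lambda(v)}
 =\frac{\cZ_\lambda(P_{3N}\setminus\bar v)}{\cZ_\lambda(P_{3N})}=e^{O(z|v|)} .
\]
The mean value theorem therefore gives
\[
 f_\beta(\eta)-f_\beta(\eta')=\sum_{v\text{ vortex}}\bigl(\chi_v(\eta')-\chi_v(\eta)\bigr)z^{|v|}e^{O(z|v|)} .
\]
Only vortices linking $\eta+\eta'$ contribute. The vortex $v_e$ contributes $2\xi_\beta(1+O(z))$ if $e\in\eta\setminus\eta'$, and $-2\xi_\beta(1+O(z))$ if $e\in\eta'\setminus\eta$. By Lemma~\ref{lem:count}, all other terms together have absolute value at most $2|\eta+\eta'|\sum_{k>2(m-1)}(Cz)^k$. Hence
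\[
 f_\beta(\eta)-f_\beta(\eta')=2\xi_\beta(|\eta|-|\eta'|)+O(z\xi_\beta)\,|\eta+\eta'|. \qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

From now on $\kappa>0$ is so small that \eqref{eq:OZ} holds and $t\leq1/(100m)$. We put $K\coloneqq\log(12m/t^2)$.

\subsection{A key lemma on swapping}

The next lemma is the heart of the proof. It assumes nothing about $f$ beyond a Lipschitz bound, and it is uniform in the volume.

\begin{lemma}\label{lem:swap}
If $\|f\|\leq1$ and $|a|\leq1$, then
\[
 \bigl|\log R_N(f)-\log R_N(\ell_a)\bigr|\leq Kn\,\|f-\ell_a\| .
\]
\end{lemma}

\begin{proof}
Let $g=f-\ell_a$, and define three weights on pairs $(\eta,\eta')\in\cE^2$ by
\[
 w\coloneqq t^{|\eta+\gamma|+|\eta'|}e^{-a|\eta|-a|\eta'|},\qquad
 \nu\coloneqq w\,e^{-g(\eta)},\qquad
 \nu'\coloneqq w\,e^{-g(\eta')} .
\]
The total masses satisfy $\nu'(\cE^2)/\nu(\cE^2)=R_N(\ell_a)/R_N(f)$.

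Given $(\eta,\eta')$, let $S$ be the connected component of the graph $\eta\cup\eta'\cup\gamma$ that contains $\gamma$, and put
\[
 \alpha=\eta\cap S,\quad\zeta=\eta\setminus S,\quad
 \alpha'=\eta'\cap S,\quad\zeta'=\eta'\setminus S,\quad
 L=|\alpha|+|\alpha'| .
\]
Since $\zeta$ and $\zeta'$ have no vertex in common with $S$, these four sets are even. The swap
\[
 T(\eta,\eta')\coloneqq(\alpha\cup\zeta',\,\alpha'\cup\zeta)
\]
preserves $\eta\cup\eta'$, hence $S$, and is therefore an involution of $\cE^2$. It also preserves $w$, because $|\eta+\gamma|=|\alpha+\gamma|+|\zeta|$. As $|g(\alpha'\cup\zeta)-g(\alpha\cup\zeta)|\leq\|g\|L$, we get $\nu'\circ T\geq e^{-\|g\|L}\nu$. Let $\E_\nu$ denote expectation under $\nu/\nu(\cE^2)$. Summing over all pairs and using Jensen's inequality, we obtain
\begin{equation}\label{eq:jensen}
 R_N(\ell_a)/R_N(f)\geq\E_\nu\bigl[e^{-\|g\|L}\bigr]\geq\E_\nu\bigl[e^L\bigr]^{-\|g\|}.
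\end{equation}

We bound $\E_\nu[e^L]$ by a Peierls argument. Since $\|f\|\leq1$ and $|a|\leq1$,
\[
 \frac{\nu(\eta,\eta')}{\nu(\zeta,\zeta')}\leq t^{|\alpha+\gamma|-n+|\alpha'|}\,e^{L}\leq t^{L-2n}e^L .
\]
For fixed $(\alpha,\alpha')$, the pair $(\zeta,\zeta')$ determines $(\eta,\eta')$. Each value of $(\alpha,\alpha')$ therefore has probability at most $t^{L-2n}e^L$. Next, consider the multigraph formed by the edges of $\alpha$, $\alpha'$ and $\gamma$, taken with multiplicity. It is connected and its only odd vertices are $x_0$ and $x_n$, so it has an Euler trail from $x_0$, of length $L+n$. We can recover $(\alpha,\alpha')$ by recording, for each step, its direction and which of the three sets it uses. Thus at most $(6m)^{k+n}$ values of $(\alpha,\alpha')$ have $L=k$. Since $6e^2mt\leq1/2$,
\[
 \E_\nu\bigl[e^L\bigr]\leq(6m/t^2)^n\sum_{k\geq0}(6e^2mt)^k\leq e^{Kn}.
\]
With \eqref{eq:jensen}, this gives $R_N(\ell_a)/R_N(f)\geq e^{-Kn\|g\|}$. The same argument with $\nu$ and $\nu'$ exchanged gives the same bound for the reciprocal.
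\end{proof}

Taking $f=f_\beta$ and $a=0$, we already see from \eqref{eq:HT} and Lemma~\ref{lem:gauge} that $\langle W_{\gamma_n}\rangle_{\beta,\kappa}=G_t(n)e^{O(n\xi_\beta)}$. This is \eqref{eq:main} with some prefactor bounded away from $0$ and $\infty$. All that follows serves to identify this prefactor.

\subsection{The Ising model with a weak defect line}

We first record how $G_t$ depends on $t$. Let $|a|\leq1$. By \eqref{eq:linear}, $R_N(\ell_a)$ is within a factor $e^{|a|n}$ of the Ising correlation $\langle\phi_0\phi_n\rangle$ in $B_N$ with parameter $te^{-a}$. Apply Lemma~\ref{lem:swap} with $f=0$ to a line of length $k$, and let $N\to\infty$. This gives
\begin{equation}\label{eq:lip}
 \bigl|\log G_{te^{-a}}(k)-\log G_t(k)\bigr|\leq(K+1)|a|k,\qquad k\geq0 .
\end{equation}

\begin{lemma}\label{lem:defect}
Let $a=a_n$ be as in Theorem~\ref{thm:main}, and let $s=te^{-a}$. Then, as $n\to\infty$,
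\[
 \lim_{N\to\infty}\log R_N(\ell_a)=\log G_s(n)-(1-2\varrho_\kappa)an+O\Bigl(\frac{\log n}{n}\Bigr).
\]
\end{lemma}

\begin{proof}
For $u\in[-a,a]$, consider the Ising model with $s_e=r\coloneqq te^u$ on $\gamma$ and $s_e=s$ elsewhere, and mark its quantities with the index $u$. At $u=-a$ it is homogeneous. By \eqref{eq:linear},
\[
 R_N(\ell_a)=e^{-an}\cdot\frac{Z^\gamma_{-a}}{Z_{-a}}\cdot\frac{Z^\gamma_a}{Z^\gamma_{-a}} .
\]
The derivative of $\log Z_u^\gamma$ in $u$ lies in $[0,n]$ and is given by \eqref{eq:derivatives}. By bounded convergence,
\begin{equation}\label{eq:integral}
 \lim_{N\to\infty}\log R_N(\ell_a)=-an+\log G_s(n)+\int_{-a}^a\sum_{j=0}^{n-1}\frac{r\,(X_j-r)}{1-r^2}\,du,
\end{equation}
where $X_j\coloneqq\langle\phi_0\phi_n\phi_j\phi_{j+1}\rangle_u/\langle\phi_0\phi_n\rangle_u$ and expectations are now in infinite volume.

For $0\leq i\leq j\leq n$, Griffiths' inequalities place $\langle\phi_i\phi_j\rangle_u$ between $G_{te^{-a}}(j-i)$ and $G_{te^{a}}(j-i)$. Since $an=O(1)$, it follows from \eqref{eq:lip} and \eqref{eq:OZ} that, uniformly in $u$,
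\[
 \langle\phi_j\phi_{j+1}\rangle_u=G_t(1)+O(a),\qquad
 \langle\phi_i\phi_j\rangle_u\asymp\frac{e^{-c_\kappa(j-i)}}{(j-i+1)^{(m-1)/2}} .
\]
Insert the second estimate in \eqref{eq:lebowitz} and divide by $\langle\phi_0\phi_n\rangle_u$. The exponential factors cancel up to a constant, leaving
\begin{equation}\label{eq:contact}
 0\leq X_j-\langle\phi_j\phi_{j+1}\rangle_u
 \leq C\Bigl(\frac{n+1}{(j+1)(n-j)}\Bigr)^{\frac{m-1}{2}}
 =C\Bigl(\frac1{j+1}+\frac1{n-j}\Bigr)^{\frac{m-1}{2}} .
\end{equation}
As $m\geq3$, the right-hand side sums over $j$ to $O(\log n)$. Since $r=t+O(a)$, the integrand in \eqref{eq:integral} equals $n\varrho_\kappa+O(\log n)$. The integral is thus $2an\varrho_\kappa+O(n^{-1}\log n)$.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $a_nn$ is bounded, \eqref{eq:lip} shows that $\log C_{\beta_n,\kappa}$ is bounded. Moreover $\beta_n\to\infty$, so Lemma~\ref{lem:gauge} gives $\|f_{\beta_n}-\ell_{a_n}\|=o(1/n)$ uniformly in $N$. In particular, $\|f_{\beta_n}\|\leq1$ for large $n$. Applying \eqref{eq:HT}, Lemma~\ref{lem:swap} and Lemma~\ref{lem:defect} in turn, we find
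\[
 \langle W_{\gamma_n}\rangle_{\beta_n,\kappa}
 =\lim_{N\to\infty}R_N(f_{\beta_n})
 \sim\lim_{N\to\infty}R_N(\ell_{a_n})
 \sim e^{-(1-2\varrho_\kappa)a_nn}\,G_{te^{-a_n}}(n).
\]
The last expression equals $C_{\beta_n,\kappa}G_t(n)/C_\kappa$, and \eqref{eq:main} follows from \eqref{eq:OZ}.
\end{proof}

\subsection{The two expressions for the prefactor}\label{sec:prefactor}

It remains to compare \eqref{eq:C} with the formula in \cite{F}. Clusters enter here only because that formula is written in terms of them. We keep the notation $a=a_n$ and $s=te^{-a}$.

Make $E_N$ into a graph by joining edges that share a vertex. Let $\cZ_y$ be the polymer partition function in which a connected set $v$ has weight $y^{|v|}$ if it is even and $0$ otherwise. Let $\Lambda$ be the family of connected sets in $\cE+\gamma$, and put
\[
 \vartheta_y(\pi)\coloneqq y^{|\pi|}\,\cZ_y(E_N\setminus\bar\pi)/\cZ_y(E_N),\qquad\pi\in\Lambda .
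\]
For the Ising model with $s_e\equiv y$ we have $Z=\cZ_y(E_N)$, and splitting off the component of $x_0$ shows that $\vartheta_y(\Lambda)=Z^\gamma/Z$. Hence $\vartheta_y(\Lambda)\to G_y(n)$ as $N\to\infty$.

Let $\sum_\cC\Psi(\cC)$ be the cluster expansion of $\log Z$, evaluated at $s_e\equiv t$. Each $\Psi(\cC)$ is a monomial in the edge weights, of degree $\deg_\cC e$ in $s_e$ and of total degree $\|\cC\|$. The terms that involve an edge of $\bar\pi$, written $\cC\sim\pi$, sum to $\log(\cZ_t(E_N)/\cZ_t(E_N\setminus\bar\pi))$. With $e$ an edge of $\gamma$, the prefactor defined in \cite[Section 4.3]{F} is
\begin{equation}\label{eq:Chat}
 \widehat C_{n,N}\coloneqq
 \frac{e^{-an+2an\sum_\cC\Psi(\cC)\deg_\cC e}}{\vartheta_t(\Lambda)}
 \sum_{\pi\in\Lambda}\vartheta_t(\pi)\,e^{-a|\pi|+a\sum_{\cC\sim\pi}\Psi(\cC)\|\cC\|},
\end{equation}
where $N\to\infty$ is taken before $n\to\infty$.

\begin{lemma}
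Under the assumptions of Theorem~\ref{thm:main},
\[
 \lim_{n\to\infty}\limsup_{N\to\infty}\,\bigl|C_\kappa\widehat C_{n,N}/C_{\beta_n,\kappa}-1\bigr|=0 .
\]
\end{lemma}

\begin{proof}
Both cluster sums in \eqref{eq:Chat} are logarithmic derivatives. The first equals $\partial\log Z/\partial\log s_e$, which tends to $\varrho_\kappa$ as $N\to\infty$ by \eqref{eq:derivatives}. For the second, let $h(u)=\log\vartheta_{te^u}(\pi)$. The term of \eqref{eq:Chat} indexed by $\pi$ is then $e^{h(0)-ah'(0)}$.

For small $\kappa$, Lemma~\ref{lem:polymer} shows that $\log(\cZ_y(E_N\setminus\bar\pi)/\cZ_y(E_N))$ is analytic and $O(|\pi|)$ on the disc $|y|<2t$. Cauchy's estimates give $h''(u)=O(|\pi|)$ for $u\leq0$. By Taylor's theorem,
\[
 e^{h(0)-ah'(0)}=\vartheta_s(\pi)\,e^{O(a^2|\pi|)} .
\]
We have $\vartheta_s(\pi)\leq s^{|\pi|}$, and $\vartheta_s(\Lambda)\geq s^n$ because $|\eta+\gamma|\leq|\eta|+n$. Counting Euler trails, at most $(2m)^k$ sets in $\Lambda$ have $k$ edges. So $e^{|\pi|}$ has mean at most $2s^{-n}$ under $\vartheta_s/\vartheta_s(\Lambda)$. By Jensen's inequality, for $|\delta|\leq1$ the mean of $e^{\delta|\pi|}$ lies between $(2s^{-n})^{-|\delta|}$ and $(2s^{-n})^{|\delta|}$. Taking $\delta=\pm Ca^2$, we see that the sum over $\pi$ in \eqref{eq:Chat} equals $\vartheta_s(\Lambda)e^{O(a^2n)}$, uniformly in $N$. Finally, $\vartheta_s(\Lambda)/\vartheta_t(\Lambda)\to G_s(n)/G_t(n)$ as $N\to\infty$, and $a^2n\to0$ as $n\to\infty$.
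\end{proof}

\end{document}
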